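\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Pee{\mathbb{P}}
\def\Cee{\mathbb{C}}
\def\scrO{\mathcal{O}}
\def\V{\mathcal{V}}
\def\hY{\widetilde{Y}}
\def\dv{\operatorname{div}}
\def\ord{\operatorname{ord}}

\title{The exact range of versality for I-surfaces with elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be a normal Gorenstein stable surface with $K_Y^2=1$ and $p_g=2$. Friedman and Griffiths proposed that the deformations of $Y$ are versal for its simple elliptic and cusp singularities unless there are three of them, and proved this in many cases under general position assumptions. We compute the defect of versality for every $Y$, with rational double points allowed. The proposed statement is true for one elliptic point and false for two. The counterexamples are exactly two families of blown up Enriques surfaces and seven individual rational surfaces.
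\end{abstract}

\maketitle

\section*{Introduction}

When the deformations of a singular surface are versal for those of its singular points, the nearby strata of the moduli space can be read off from local data. For surfaces of general type, no general vanishing theorem guarantees versality. This paper decides the question for the following class.

\begin{definition}
An \textsl{I-surface} is a normal projective surface $Y$ with only rational double points, simple elliptic points and cusps, such that $\omega_Y$ is ample, $\omega_Y^2=1$ and $h^0(\omega_Y)=2$. The simple elliptic points and cusps $p_1,\dots,p_k$ are its \textsl{elliptic points}. The \textsl{defect} of $Y$ is
$$\delta(Y)=\dim\operatorname{Coker}\Big(\mathbb{T}^1_Y\to\bigoplus_{i=1}^kT^1_{Y,p_i}\Big).$$
\end{definition}

The deformations of $Y$ are unobstructed \cite[\S1]{FG1}, so they are versal for the elliptic points exactly when $\delta(Y)=0$. Let $\hY$ be the minimal resolution. We use the following results of Franciosi-Pardini-Rollenske (\cite[Theorem 4.1]{FPR1}, \cite[Theorem 3.3 and \S4]{FPR2}; see also \cite[\S2]{FG1}).

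\begin{theorem}\label{FPR}
\begin{enumerate}
\item[\rm(i)] $Y$ is a hypersurface $z^2=f(x_0,x_1,y)$ of degree $10$ in $\Pee(1,1,2,5)$. The curve $B=\{f=0\}\subset\Pee=\Pee(1,1,2)$ is reduced and misses the vertex.
\item[\rm(ii)] $k\le3$. If $k\le2$, then $h^1(\scrO_{\hY})=0$. If $k=3$, then $\hY$ is ruled over an elliptic curve, and the elliptic points are simple elliptic with isogenous exceptional curves.
\item[\rm(iii)] If $k=2$, then $\hY$ is rational, except when both points have multiplicity one and some conic is tangent to $B$ at both. In that case $\hY$ is an Enriques surface blown up at the point where two half-fibers meet transversally, and these half-fibers give the exceptional divisors.
\end{enumerate}
\end{theorem}

We name an elliptic point by the singularity of $B$ below it. Multiplicity one corresponds to the types $J_r$. Here $J_0$, three smooth branches with contact two, is simple elliptic, and $J_r\colon(\eta-\xi^2)(\eta^2-\xi^{r+4})=0$, $r\ge1$, is the cusp of length $r$. Multiplicity two corresponds to the types $T_{a,b}$, $4\le a\le b$. Here $T_{4,4}$, an ordinary quadruple point, is simple elliptic, and the others, $\xi^2\eta^2+\xi^a+\eta^b=0$, are cusps.

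Friedman and Griffiths \cite{FG1} formulate an ``Ideal Theorem'': $\delta(Y)=0$ whenever $k\le2$. Assuming that there are no rational double points, they show that $\delta(Y)=2$ for $k=3$, and they treat most strata with $k\le2$ under general position assumptions. They do not reach single cusps $J_r$ with $r>14$, or reducible cusps on rational surfaces with multiplicities $(1,1)$. For a reducible cusp together with a simple elliptic point they obtain only a weaker statement. Our result is the following.

\begin{theorem}\label{main}
Let $Y$ be an I-surface. Then $\delta(Y)=0$, with exactly the following exceptions.
\begin{enumerate}
\item[\rm(i)] If $k=3$, then $\delta(Y)=2$.
\item[\rm(ii)] If $\hY$ is a blown up Enriques surface and the elliptic points are $(J_4,J_4)$ or $(J_2,J_8)$, then $\delta(Y)=1$. Both types occur.
\item[\rm(iii)] Seven further surfaces have $\delta(Y)=1$. They are rational, and are given explicitly in Sections~\ref{sec4} and~\ref{sec5}. Their elliptic points are
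$$(J_7,J_0),\quad(J_8,J_0)\text{ (two surfaces)},\quad(J_9,J_0),\quad(T_{5,11},J_0),\quad(T_{5,12},J_0),\quad(T_{5,14},T_{4,4}).$$
\end{enumerate}
\end{theorem}

In particular versality always holds for $k=1$, and for two simple elliptic points. That it can fail for $k=2$ is seen by a dimension count. The curves
\begin{equation}\label{ex44}
y(Q+c_1y^2)(Q+c_2y^2)=0,\qquad Q=x_0^2x_1^2+c(x_0,x_1)\,y,\quad\deg c=2,
\end{equation}
have three moduli, and a general one has just two singular points, both $J_4$. Each has Tjurina number $13$, so versality would allow only $28-26=2$ moduli. Thus \cite[Theorem 4.16]{FG1} needs a correction (Remark~\ref{correction}).

The strongest form of the Ideal Theorem, with versality at the rational double points as well, is also false (Remark~\ref{rdp}). We do not classify the failures of that form.

The proof identifies the obstructions with vector fields on $\Pee$ tangent to $B$. For hypersurfaces in projective space, such a link between versality and Jacobian syzygies goes back to du Plessis and Wall; see \cite{Dimca}. Proposition~\ref{count} and Lemma~\ref{residue} are forms of the index formula for invariant curves of a foliation \cite{GSV}, \cite{Brunella}. Section~\ref{sec1} contains these tools and the case $k=3$. Section~\ref{sec2} gives normal forms at a cusp. Section~\ref{sec3} treats $k=1$, and Sections~\ref{sec4} and~\ref{sec5} treat $k=2$. Several cases end in a finite calculation, for which we display the equations and the outcome.

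\subsection*{Notation and conventions}
We work over $\Cee$. A \textsl{fiber} is a line through the vertex of $\Pee$, and a \textsl{conic} is a curve $y=c(x_0,x_1)$. Fibers meet $B$ in $5$ points and are not components of $B$. Hence a fiber contains at most one elliptic point and is not tangent to $B$ at a point $J_r$. If $vF=KF$ for a vector field $v$, we call $K$ the \textsl{cofactor}.

\section{Obstructions and vector fields}\label{sec1}

\subsection{The dual of the obstruction space}
The local fields $H_f=f_\eta\partial_\xi-f_\xi\partial_\eta$ define a section of $T_\Pee(6)|B$. If $v\in H^0(T_\Pee(2))$ is tangent to $B$, then $v|B=\theta H_f$ for a meromorphic section $\theta$ of $\scrO_B(-4)$. Let $\V$ be the space of those $v$ for which $\theta$ is regular away from the elliptic points.

\begin{proposition}\label{dual}
$\delta(Y)=\dim\V$.
\end{proposition}
\begin{proof}
The Euler sequence gives $H^1(T_{\Pee(1,1,2,5)}|Y)=0$, so every first order deformation of $Y$ comes from the equation. Let $\mathcal I\subset\scrO_B$ be the Jacobian ideal at the elliptic points and the unit ideal elsewhere. Since $H^0(\scrO_\Pee(10))\to H^0(\scrO_B(10))$ is onto and $H^1(\scrO_B(10))=0$, the cokernel defining $\delta$ is $H^1(\mathcal I(10))$. As $\omega_B=\scrO_B(6)$, its dual is $\operatorname{Hom}(\mathcal I,\scrO_B(-4))$. This consists of the $\theta$ which are regular away from the elliptic points and for which $\theta H_f$ is regular. Finally $\theta H_f$ lifts uniquely to $\Pee$, since $H^0(T_\Pee(-8))=H^1(T_\Pee(-8))=0$.
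\end{proof}

\begin{proposition}\label{three}
If $k=3$, then $\delta(Y)=2$. If $k\le2$, then $\delta(Y)\le1$ and no nonzero $v\in\V$ vanishes along a fiber.
\end{proposition}
\begin{proof}
Let $\mathcal T\subset T_\Pee$ be the sheaf of fields tangent to $B$. A section of $\mathcal T(1)$ lifts to a section of $T_Y\otimes\omega_Y$, that is, to a reflexive $1$-form on $Y$. On a log canonical variety such a form extends to a log resolution with logarithmic poles \cite[Theorem 1.5]{GKKP}. Its residues vanish, because the exceptional curves are independent in cohomology. So $h^0(\mathcal T(1))\le h^1(\scrO_{\hY})\le1$, and $h^0(\mathcal T)=0$. The wedge of two sections of $\mathcal T(2)$ has degree $8$ and vanishes on $B$, so it is zero. Thus all sections are multiples of one section of $\mathcal T(1)$ or $\mathcal T(2)$. This gives $\delta(Y)\le1+h^1(\scrO_{\hY})$ and the statement about fibers.

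Suppose that $k=3$ and $\delta(Y)\le1$. Then the image of $\operatorname{Def}Y$ in $\prod\operatorname{Def}(Y,p_i)$ contains a smooth hypersurface. This meets the threefold along which all three points stay simple elliptic in dimension at least two. But by Theorem~\ref{FPR}(ii) the intersection lies in a countable union of curves.
\end{proof}

From now on $k\le2$ and $0\ne v\in\V$.

\subsection{Vector fields at an elliptic point}
Put $p=(1:0:0)$, $x=x_1/x_0$, $w=1/x$, $u=y/x_1^2$ and $F(u,w)=f(w,1,u)$. In the chart $x_0=1$, give $x,y$ the weights $1,2$. The decomposition of $v$ by weight is
$$v=\sum_{j=-2}^3x^j\big(\alpha_j(u)\,x\partial_x+\beta_j(u)\,\partial_u\big).$$
Here $\alpha_{-2}=\beta_3=0$, the coefficients $\beta_{-2},\alpha_{-1},\alpha_0$ are constant, $\beta_1,\beta_2$ have degree at most $2$, and the rest have degree at most $1$. The top coefficient of $\beta_{\pm1}$ is $-2$ times that of $\alpha_{\pm1}$. In the chart $x_1=1$,
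$$v=X\partial_u+W\partial_w,\qquad X=\sum\beta_jw^{2-j},\quad W=-\sum\alpha_jw^{3-j}.$$
At a point $J_r$ we take $y=0$ to be tangent to $B$. Then $F=\phi(u)w^4+\cdots$ with $\phi$ cubic, and the coefficients of $w^3,w^2,w,1$ have degrees $\le3$, $\le4$, $\le4$ and $5$. For $r\ge1$ the cubic has a double root, near which $x^4F=0$ has the form $\xi^2=x^r$.

\begin{lemma}\label{ratio}
Let a vector field be tangent to $\eta=0$ and to $\xi^2=\eta^n$, $n\ge1$. Its eigenvalues along and normal to $\eta=0$ satisfy $\lambda_\eta=(2/n)\lambda_\xi$. If they are nonzero, every invariant curve $\xi=\psi(\eta)$ has $\ord\psi\ge n/2$.
\end{lemma}
\begin{proof}
The field is $a(\eta\partial_\eta+\frac n2\xi\partial_\xi)+b(\xi^2-\eta^n)\partial_\xi$ for some functions $a,b$. Both claims follow on comparing lowest terms.
\end{proof}

\begin{lemma}\label{order}
At $J_0$, $v$ has weight $\ge0$, and its part of weight $0$ is a multiple of the Euler field. At $J_r$, $r\ge1$, it has weight $\ge1$. At $T_{4,4}$ it vanishes and has scalar linear part. At a cusp $T_{a,b}$ it vanishes to order $\ge2$.
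\end{lemma}
\begin{proof}
If $j$ is the lowest weight, then $\beta_j$ vanishes at the roots of $\phi$. For $j\le0$ this forces $\beta_j=0$, and so $j=0$. At a cusp, Lemma~\ref{ratio} then gives $\alpha_0=0$. At a quadruple point the linear part preserves each tangent line, so it is scalar if there are three or more. Blow up and apply Lemma~\ref{ratio} at each double tangent. With one double tangent the scalar is zero. With two, the eigenvalues satisfy $2\lambda_1=(a-2)\lambda_2$ and $2\lambda_2=(b-2)\lambda_1$, so they vanish.
\end{proof}

\begin{proposition}\label{count}
Set $N_p=9$, $r+6$, $8$, $a+b-4$ according as $p$ is $J_0$, a cusp $J_r$, $T_{4,4}$, or a cusp $T_{a,b}$. Then $\sum_iN_{p_i}\ge20$. In particular $Y$ has a cusp.
\end{proposition}
\begin{proof}
Write $\theta=v(\xi)/f_\eta$, with $\xi=0$ not tangent to $B$ at $p$. The total order of $f_\eta$ on the branches is $\mu+m-1$, where $\mu$ and $m$ are the Milnor number and multiplicity of $B$. Here $\mu=r+10$ or $a+b+1$. By Lemma~\ref{order}, $v(\xi)$ has total order at least $m$, and at least $2m$ at a cusp. So $\theta$ has a pole of total order at most $N_p$. Since $\deg\scrO_B(-4)=-20$, we are done unless $v$ vanishes on some components of $B$.

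In that case let $h$ define their union $B_0$, and let $B_1$ be the rest of $B$. The degree of $h$ is $2$ or $4$. It is not $4$, since $v/h$ would then be a multiple of $\partial_y$, which is not tangent to $B_1$. So $B_0$ is a conic, and $\theta/h$ has degree $-24$ on $B_1$. It is regular away from the elliptic points, because a local lift of $\theta$ vanishes on $B_0$. At an elliptic point on $B_0$ the field $v/h$ vanishes, so the pole has order at most $\mu-(B_0\cdot B_1)_p\le\mu-3\le N_p+2$. As $k\le2$, the inequality follows.
\end{proof}

\subsection{A lemma on residues}

\begin{lemma}\label{residue}
Let $v=X\partial_\xi+W\partial_\eta$ and $vF=KF$ near a point $o$ which is not an elliptic point of $B=\{F=0\}$. Suppose that $\Gamma=\{X=0\}$ is smooth at $o$ and that $W|\Gamma\ne0$. Define a $1$-form $\Theta$ on $\Gamma$ by
$$dX\wedge\Theta=K(\dv v-K)\,d\xi\wedge d\eta/W.$$
Then $\Theta$ has at most a simple pole at $o$, and its residue is the order of the pole of $(K/W)|\Gamma$ at $o$.
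\end{lemma}
\begin{proof}
Let $I=(X,W)$. If $F(o)\ne0$, then $K\in I$ and the claim is clear. Otherwise write $v=\theta H_F+F\epsilon$ with $\theta$ and the field $\epsilon$ holomorphic. Then $K=\epsilon(F)$ and $\theta K=\pm\det(v,\epsilon)\in I$. So we may assume that $\theta(o)=0$. Then $B$ is smooth at $o$, since $X\notin\mathfrak m_o^2$.

For holomorphic $\varphi$, the residue of $\varphi\Theta$ is the Grothendieck residue of $\varphi K(\dv v-K)$ with respect to $v$. It does not depend on the coordinates or on the equation of $B$. Take $F=\eta$, so that $v=\theta\partial_\xi+K\eta\partial_\eta$ and $\dv v-K=\theta_\xi+\eta K_\eta$. The residue is then $\varphi(o)\dim\scrO/(\theta,\eta)$. Finally $(\theta,\eta)=(I:K)$, whose colength is the order of the pole of $K/W$.
\end{proof}

\begin{remark}\label{smooth}
Let $o$ be a zero of a vector field with nonzero eigenvalues $\lambda_1,\lambda_2$. For a reduced invariant curve singular at $o$, either $K(o)=\lambda_1+\lambda_2$, or both $K(o)/\lambda_i$ are rational numbers $>1$. So the curve is not singular at $o$ if $K(o)$ is an eigenvalue, or if $K(o)=0\ne\lambda_1+\lambda_2$.
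\end{remark}

\section{Normal forms at a cusp}\label{sec2}

\subsection{Multiplicity one}
Let $p$ be a cusp $J_r$, put $s=2/r$, and normalize $\phi=u^2(u-1)$.

\begin{proposition}\label{Jform}
The part of $v$ of weight $1$ is nonzero. After scaling, $\beta_1=u(1-u)$ and $\alpha_1=s+u/2$.
\end{proposition}
\begin{proof}
We have $\beta_1=cu(1-u)$, and $\alpha_1(0)=cs$ by Lemma~\ref{ratio}. So $\alpha_1=c(s+u/2)$. Suppose that $c=0$. Then $X=\beta_2(u)$ and $W$ is linear in $w$. If $\beta_2=0$, then $W$ vanishes at the four roots $w_i(u)$ of $F$, so $v=0$. Hence we may take $\beta_2=u(1-u)$, and $\alpha_2(0)=s$.

The $w_i$ solve $u(1-u)w'=-\alpha_2w-\alpha_3$. At infinity they grow like $u^{1/2}$, and so does some difference $w_i-w_j$. Therefore $\alpha_2=s+u/2$, and every difference is a multiple of $u^{-s}(1-u)^{s+1/2}$. The mean $\bar w$ of the $w_i$ is a rational solution, and the equation excludes a pole at $u=1$. Give $1-u$ and $w-\bar w$ the weights $1$ and $s+\frac12$. Then $F$ has weight at least $4s+3$, which exceeds twice the sum of the weights. So $Y$ is not log canonical, a contradiction.
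\end{proof}

\begin{lemma}\label{conics}
{\rm(i)} If $u=1$ is invariant, then it is a component of $B$.

{\rm(ii)} If $u=0$ is invariant and $r\ge5$, then it is a component of $B$, $r\le8$, and $(F/u)(0,w)$ has degree $4-r/2$.
\end{lemma}
\begin{proof}
At $(u,x)=(1,0)$ the eigenvalues $-1$ and $s+\frac12$ have negative ratio. So there is only one invariant curve transverse to $x=0$, which proves (i). By Lemma~\ref{ratio}, in (ii) the polynomial $x^4F(0,1/x)$ has order at least $r$, so it is zero. The conic is then one branch of $\xi^2=x^r$, and has contact $r/2$ with the other.
\end{proof}

\subsection{Multiplicity two}\label{Tform}
Let $p$ be a cusp $T_{a,b}$. Then $F=F_6+F_5+F_4+\cdots$ is a sextic, where $F_i$ is homogeneous of degree $i$. By Lemma~\ref{order}, $X$ and $W$ have degree at most $2$ and $W$ has no $u^2$ term. Write $X_{ij},W_{ij}$ for the coefficients of $u^iw^j$.

The fiber through $p$ is invariant, and on it $v=(X_{20}-2W_{11})y^2\partial_y$. This is nonzero by Proposition~\ref{three}, so the fiber meets $B$ only at $p$ and is tangent to $B$ there. Equivalently, the sextic, which is smooth at $(1:0:0)$, has contact $e=3$ or $4$ there with the line at infinity. The eigenvalues at this point give $X_{20}=e(X_{20}-W_{11})$, and we scale so that
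$$X_{20}=e,\qquad W_{11}=e-1.$$

Let $X_2,W_2$ be the quadratic parts, $t=u/w$, and $\chi(t)=X_2(t,1)-tW_2(t,1)$, a monic quadratic. Every root of $F_6(t,1)$, which has degree $6-e$, is a root of $\chi$. The \textsl{index} of a simple root of $\chi$ is $-W_2(t,1)/\chi'(t)$, and two simple roots have indices with sum $1-e$. If $F_6(t,1)$ has no double root, then $p$ is $T_{4,5}$. Otherwise $p$ is $T_{e+1,b}$, and Lemma~\ref{ratio} gives
\begin{equation}\label{index}
-W_2(t_0,1)=\tfrac2{b-4}\,\chi'(t_0)\qquad\text{at the double root }t_0.
\end{equation}

\section{The case $k=1$}\label{sec3}

\begin{theorem}\label{one}
If $k=1$, then $\delta(Y)=0$.
\end{theorem}

Suppose that $0\ne v\in\V$. By Proposition~\ref{count}, $p$ is a cusp with $N_p\ge20$.

\subsection{The equations}

\begin{lemma}
In suitable coordinates
$$v=q(w-w_0)\partial_u-\big(\alpha w^2+(C+Tu)w+c_0+c_1u\big)\partial_w,$$
where $s=2/n$, $n\ge13$, the constants $A,A'$ below are nonzero, and one of the following holds.

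\smallskip
{\rm(I)} $p$ is $J_n$, $q=u(1-u)$, $\alpha=s+\frac u2$, $w_0=-\frac Au-\frac{A'}{1-u}$, and $K=(2-4s-5u)w+E$.

\smallskip
{\rm(II$_e$)} $p$ is $T_{e+1,n+6}$, $q=u$, $\alpha=s$, $w_0=-\frac Au-eu$, $T=1-e$, and $K=(2-4s)w+5eu+E$.
\end{lemma}
\begin{proof}
For $J_n$, apply Proposition~\ref{Jform} and translate $w$. Lemma~\ref{conics}(ii) gives $A\ne0$. If $A'=0$, then $F=(1-u)F^*$ by Lemma~\ref{conics}(i). Since $\theta$ is regular, the quartic $F^*(1,w)$ divides the nonzero quadratic $W(1,w)$, which is absurd.

For $T_{e+1,b}$ we have $b\ge19$, and we can arrange that $F=u^2w^4+\cdots$ as a polynomial in $w$. Then $X_{02}=X_{01}=0$. Near $(u,x)=(0,0)$ the curve is $\xi^2=x^{b-6}$, so $W_{02}=-sX_{11}$. If $X_{11}\ne0$, scaling and translating $w$ gives (II$_e$), and the proof of Lemma~\ref{conics}(ii) gives $A\ne0$. In both cases $K$ is read off from the highest terms of $F$ in $u$ and in $w$.

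If $X_{11}=0$, then $\chi=t^2$, $e=4$, and the roots $w_i(u)$ satisfy a linear equation. Their differences are multiples of a function $g\sim u^{3/4}$, whose zeros and poles are roots of the quadratic $X(u)$. As $g^2$ and $g^3$ are not rational, $F=u^2(w-\bar w)^4+cu^2g^4$. The coefficient of $w$ shows that $\bar w$ is a polynomial. Since $F$ is reduced, $cu^2g^4$ is a multiple of $u^i(u-u_1)^{5-i}$ with $i\le1$. This gives a second quadruple point, contrary to $k=1$.
\end{proof}

Restrict to the curve $\Gamma\colon w=w_0$, and define the polynomials
\begin{gather*}
\hat K=qK|\Gamma,\qquad \hat m=q\dv v|\Gamma=-q(qw_0'+2\alpha w_0+C+Tu),\\
\rho=-q^2W|\Gamma=q^2\big(\alpha w_0^2+(C+Tu)w_0+c_0+c_1u\big).
\end{gather*}
Let $R=\gcd(\rho,\hat K)$, $\rho=R\rho_1$ and $\hat K=RK_1$. Divide $F$ by its leading coefficient in $w$, and write the result as $\sum g_iq^{i-4}(w-w_0)^i$. The $g_i$ are regular at $u=0$, and $g_4=1$. With $g_{-1}=g_5=0$, the equation $vF=KF$ becomes
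\begin{equation}\label{rec}
qg_{i-1}'+(5-i)(\alpha-q')g_{i-1}+(i\hat m-\hat K)g_i=(i+1)\rho g_{i+1},\qquad0\le i\le4.
\end{equation}

\begin{lemma}
Let $\ell=8-n-8s+(n-14)u$ in case {\rm(I)} and $\ell=8-n-8s$ in case {\rm(II)}. Then
\begin{equation}\label{ode}
q\rho_1'+\ell\rho_1=K_1(\hat m-\hat K).
\end{equation}
In case {\rm(I)}, $17\le n\le19$, $\deg R\le19-n$ and $\deg K_1\le n-17$. In case {\rm(II$_e$)}, $\deg R=21-e-n\in\{0,1,2\}$.
\end{lemma}
\begin{proof}
The form of Lemma~\ref{residue} is $\Theta=\hat K(\hat m-\hat K)\,du/q\rho$, and $\Theta-d\log\rho_1$ is regular where $q\ne0$. By direct expansion, $\Theta$ has a simple pole with residue $8-n-8s$ at $u=0$. In case (I) it also has a simple pole with residue $6+8s$ at $u=1$.

In case (II$_e$), $\Theta\sim(e-9-8s)\,du/u$ at infinity, so $\deg\rho_1=n-17+e$. Here $\deg\rho=4$ and $\deg\hat K=2$.

In case (I), the equations \eqref{rec} for $i=0,1$ say that on $\Gamma$
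$$K/W=F_w/F,\qquad\Theta=d\log F-(2-4s-5u)\,du/q+WF_{ww}\,du/qF.$$
At infinity $F$ grows like $u^5$, while $F_w,F_{ww}=O(u^4)$ and $W=O(u)$. So $\Theta$ is regular there, and $\deg\rho_1=n-14$. Also $K/W=O(1/u)$, so $\deg K_1\le\deg\rho_1-3$. Finally $\deg\rho\le5$.
\end{proof}

The first two Taylor coefficients of $\rho$ at a zero of $q$ do not involve $c_0,c_1$. Comparing them with \eqref{ode} gives linear relations. In case (II) there is one:
$$(1-2s)(3E+2C)=-(9-n-8s)C-sA\,\tfrac{R'}R(0).$$
In case (I) there are two:
\begin{gather*}
(1-2s)\big(3E+11A+(8s-6)A'+2C\big)=(9-n-8s)\big(\tfrac A2+2sA'-C\big)+s\big(n-16-\tfrac{R'}R(0)\big)A,\\
(6s+4)E+(2s+2)A+(12s+10)(C+T)=\big(20s+\tfrac{23}2+(s+\tfrac12)(n-18+\tfrac{R'}R(1))\big)A'.
\end{gather*}
In case (I), moreover, $g_3$ is a polynomial of degree at most $2$, and \eqref{rec} for $i=4$ gives
$$E=8sT-4C+\tfrac{3s}{1-s}A+\tfrac{6(s+1)}{2s+3}A'.$$

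\subsection{Proof of Theorem~\ref{one}}
There are nine cases. In each, $R$ is $1$, a linear factor of $\hat K$, or $\hat K$, and the linear relations leave two homogeneous parameters. We take these as follows.
\begin{itemize}
\item In case (I), for $n=17,19$ they are $(A,A')$. For $n=18$ they are $(x,y)$, where $R=x(1-u)+yu$. The relations and $R\mid\hat K$ then fix $A,A',C,T$ up to a common factor, which is removed by scaling $w$.
\item In case (II) they are $(E,A)$, of weights $(1,2)$, if $\deg R\ne1$. If $\deg R=1$ they are $(x,y)$, where $R=u-x$ and $A=xy$.
\end{itemize}

Everything is now determined as a power series in $u$. Equation \eqref{ode} gives $\rho_1$. Equation \eqref{rec} for $i=4,3$ gives $g_3$ and $g_2$. For $i=0,1$ it gives $g_0=\rho_1\Delta$ and $g_1=-K_1\Delta$, where
$$q\Delta'+(4\alpha-4q'-\ell)\Delta=2Rg_2.$$
The remaining equation, $i=2$, is the vanishing of
$$\mathcal E=\sum\mathcal E_ju^j=3\rho g_3+(\hat K-2\hat m)g_2-qg_1'-3(\alpha-q')g_1.$$

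We compute $\mathcal E$ through order $u^4$, modulo a prime which divides none of the denominators that occur. The prime is $29$, except for case (I) with $n=18$, where it is $23$. In each case $\mathcal E_0=\mathcal E_1=\mathcal E_2=0$, which checks the calculation. In the tables, a tuple lists the coefficients of a binary form by descending powers of the first parameter.

{\small
$$\begin{array}{c|l|l|l}
\text{(I)}&\text{solution of the relations}&\mathcal E_3&\mathcal E_4\\ \hline
n=19&C=12A-5A',\ T=3A+7A'&(6,12,14,4)&(10,12,9,-3)\\
n=18&A=(-4,-6,0),\ A'=(0,1,0),&(-9,-6,-6,2,5,-9,2)&(-11,11,8,5,3,5,-3)\\
&C=(3,2,1),\ T=(-10,10,-8)&&\\
n=17&C=-9A,\ T=-6A-10A'&(4,-7,-5,-14)&(-8,14,-11,-13)
\end{array}$$
$$\begin{array}{c|l|l|l}
\text{(II)},\ (e,n)&\text{solution of the relations}&\mathcal E_3&\mathcal E_4\\ \hline
(3,18)&C=-9E&-4E^3+10EA&-E^2+11A\\
(3,17)&E=-7x-7y,\ C=-7x-13y&(13,13,2,-7)&(-4,-10,2)\\
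(3,16)&C=10E&2E^3+8EA&A\\
(4,17)&C=E&-9E^3-5EA&3E^2+7A\\
(4,16)&E=-14x-13y,\ C=13x-14y&(-14,13,2,14)&(13,8,-11)\\
(4,15)&C=0&7E^3+5EA&4E^2-13A
\end{array}$$}

In each row the Euclidean algorithm shows that $\mathcal E_3$ and $\mathcal E_4$ have no nontrivial common zero. Their resultant is therefore nonzero in characteristic zero as well. So both parameters vanish, contradicting $A\ne0$. \qed

\section{The case $k=2$ with a cusp of multiplicity two}\label{sec4}

Let $p$ be a cusp $T_{a,b}$, with the notation of \S\ref{Tform}. Put the second elliptic point $p'$ at $u=w=0$.

\subsection{The case where $p'$ has multiplicity two}

\begin{proposition}\label{22}
In this case $\delta(Y)\ne0$ if and only if $Y$ is isomorphic to the surface with
$$f=(y+x_1^2)\big(x_0^4x_1^2(y+x_1^2)+y^4\big).$$
Its singular points are $T_{5,14}$ and $T_{4,4}$.
\end{proposition}
\begin{proof}
The linear part of $v$ at $p'$ is a scalar $\lambda$. With $f_i(t)=F_i(t,1)$, we have $F=w^4(f_6w^2+f_5w+f_4)$. The two nonzero roots $w_1(t),w_2(t)$ solve $\chi w'=W_2(t,1)w+\lambda$. At infinity one grows like $t^{e-1}$ and the other is $O(1/t)$. They are therefore not proportional, so $\lambda\ne0$ and $p'$ is $T_{4,4}$.

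By Proposition~\ref{count}, $N_p\ge12$. So $f_6$ has a double root, say $t=0$, and $b\ge11$. The square of $g=w_1-w_2$ is rational, and $g'/g=W_2/\chi$. If $\chi'(0)\ne0$, then $g\sim t^{-2/(b-4)}$ by \eqref{index}, which is impossible. Hence $\chi=t^2$, $e=4$, $W_2(t,1)=3t$, and $g$ is a multiple of $t^3$.

After scaling, $f_6=t^2$ and $f_5^2-4t^2f_4=t^{10}$. As $\deg f_4\le4$ and $f_4\ne0$, we get $f_5=t^5+ct$ with $c\ne0$. Scaling to $c=2$ gives $F=(u+1)(w^4(u+1)+u^4)$. Conversely, this curve has only the stated singular points, and it is invariant under $4u(u+1)\partial_u+w(3u+4)\partial_w$.
\end{proof}

\subsection{The case where $p'$ has multiplicity one}

\begin{proposition}\label{21}
In this case $\delta(Y)\ne0$ for exactly two surfaces. Their singular points are $T_{5,b}$ and $J_0$, with $b=11,12$. They are given by $F=w^4(u-w)^2+\sum F_{ij}u^iw^j$, with the following nonzero coefficients.
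{\small
$$\renewcommand{\arraystretch}{1.4}\begin{array}{c|ccccccccc}
b&F_{14}&F_{23}&F_{32}&F_{41}&F_{50}&F_{22}&F_{31}&F_{40}&F_{30}\\ \hline
11&-\frac76&\frac{70}{81}&-\frac{49}{27}&\frac{686}{135}&-\frac{2401}{810}&\frac{49}{81}&\frac{8918}{6075}&-\frac{2401}{1215}&-\frac{19208}{54675}\\
12&-\frac{376}{333}&\frac{280}{333}&-\frac{224}{111}&\frac{1792}{333}&-\frac{1024}{333}&\frac{784}{1369}&\frac{2176}{1369}&-\frac{2816}{1369}&-\frac{18432}{50653}
\end{array}$$}
\end{proposition}
\begin{proof}
Let $p'$ be $J_{r'}$ with tangent line $u=0$. By Lemma~\ref{order},
$$X=u(2\lambda+cw+eu),\qquad W=\lambda w+\nu u+dw^2+(e-1)uw,$$
with $\lambda=0$ if $r'\ge1$. Thus $\chi=t(t+c-d)$, and for $c\ne d$ the root $0$ has index $d/(d-c)$. If $\lambda=0$, the part of $v$ of weight $1$ at $p'$ has $\alpha_1=d+\nu u'$ and $\beta_1=u'(c-2d-2\nu u')$, where $u'=u/w^2$.

\smallskip\noindent\textbf{The line $u=0$ is not a component.} Otherwise $(F/u)(0,w)=w^4(a_0+a_1w)$, and there are three possibilities.

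If $a_0a_1\ne0$, then $B$ has a node at $w_1=-a_0/a_1$. As $\theta$ is regular, $v$ vanishes there and has trace $0$. The trace is $(c-d)w_1$, so $\chi=t^2$. But $0$ is a simple root of $F_6(t,1)$, which therefore has another root.

If $a_0=0$, then $r'=2$ and the line is one of the two branches with contact three. Proposition~\ref{Jform} at $p'$ gives $c-2d=d\ne0$. The indices are then $-\frac12$ and $\frac32-e$. Both are negative, so $p$ is $T_{4,5}$ by \eqref{index}. This contradicts Proposition~\ref{count}.

If $a_1=0$, then $0$ is a double root of $F_6(t,1)$ and $b=6$. By Proposition~\ref{count}, $p'$ is a cusp, and the line is its simple branch. Proposition~\ref{Jform} gives $d=(\frac2{r'}+\frac12)(2d-c)\ne0$. But \eqref{index} gives $c=0$, a contradiction.

\smallskip\noindent\textbf{The remaining case.} Now $F(0,w)=w^6$. Hence $e=4$, $d\ne c$ and $F_6=w^4(u-(d-c)w)^2$. Put $s=2/(b-4)$. Scale so that $d-c=1$; then \eqref{index} gives $d=-3-s$ and $c=-4-s$. If $\lambda=0$, then $\beta_1$ has two nonzero roots, so $c=2d$, which is false. So we take $\lambda=1$, and $p'$ is $J_0$.

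The cofactor is $K=6+6dw+20u$. On the line $\Gamma\colon2+cw+4u=0$,
\begin{gather*}
K=(2-s)w-4,\qquad\dv v-K=\tfrac32-(1-\tfrac{3s}4)w,\\
4W=-sw^2+((4+s)\nu-2)w-2\nu.
\end{gather*}
The form $\Theta=K(\dv v-K)\,dw/4uW$ has residue $3(4+3s)/(4+s)$ at $u=0$. At infinity it is asymptotic to $\frac{(2-s)(4-3s)}{s(4+s)}\frac{dw}w$. By Lemma~\ref{residue}, $K/W$ has $2/s-6=b-10$ poles, so $b=11$ or $12$.

If $b=11$, the root of $K$ is a root of $W$, and $\nu=7/9$. If $b=12$, then $K(\dv v-K)\equiv4u\,dW/dw$ modulo $W$, and $\nu=28/37$. The equation $vF=KF$ reads
$$(2i+j-6)F_{ij}+(ic+(j-7)d)F_{i,j-1}+(4i+3j-24)F_{i-1,j}+\nu(j+1)F_{i-1,j+1}=0.$$
It determines the $F_{ij}$ successively, and the values in the table satisfy all of these equations.

For both curves, the cubic $1+F_{14}u+F_{22}u^2+F_{30}u^3$ has distinct roots, so $p'$ is $J_0$. Every component passes through $p'$, so $F$ is reduced, and \eqref{index} identifies $p$. Any other singular point is a zero of $v$ on $\Gamma$. For $b=12$ there are two simple zeros, at which $K$ is an eigenvalue, so Remark~\ref{smooth} applies. For $b=11$ there is one saddle-node, at which $K=0$, so $B$ does not contain both separatrices. Thus $B$ has no other singular point, and $v\in\V$.
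\end{proof}

\section{The case $k=2$ with a cusp of multiplicity one}\label{sec5}

By Proposition~\ref{count} and Section~\ref{sec4}, we may now assume that $p$ is a cusp $J_r$ and that $p'$ is $T_{4,4}$ or $J_{r'}$. Normalize $v$ by Proposition~\ref{Jform}, with $s=2/r$. Translate $w$ so that $p'=(u_1,0)$.

\subsection{The case where $p'$ is $T_{4,4}$}

\begin{proposition}
In this case $\delta(Y)=0$.
\end{proposition}
\begin{proof}
By Proposition~\ref{count}, $r\ge6$. The linear part of $v$ at $p'$ is scalar. So $u_1(1-u_1)=0$, and the conic $u=u_1$ is invariant. By Lemma~\ref{conics} it is a component, and it meets the residual curve three times at $p'$. Lemma~\ref{conics}(ii) then excludes $u_1=0$.

So $u_1=1$, and the conic meets the residual curve once more, at a node $(1,w_1)$. On the conic, $W=-(s+\frac12)w(w-w_1)$. Since the linear part at $p'$ is scalar, $\partial_uX=-w+(s+\frac12)w_1$ there. Thus $v$ has trace $-w_1\ne0$ at the node, and $\theta$ is not regular.
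\end{proof}

\subsection{Blown up Enriques surfaces}

\begin{theorem}\label{enr}
If $\hY$ is a blown up Enriques surface with elliptic points $J_r$ and $J_{r'}$, then $\delta(Y)\ne0$ if and only if $rr'=16$. This happens for $\{r,r'\}=\{4,4\}$ and $\{2,8\}$, and for no other pair.
\end{theorem}
\begin{proof}
The conic tangent at both points is a component of $B$, by B\'ezout's theorem. It meets the residual curve four times at each point, so it is the simple branch at a cusp. Thus $u_1=1$. Replace $u$ by $1-u$ and put $d=-s-\frac12$. Then
$$X=u(2\lambda-w+cu+uw),\qquad W=\lambda w+dw^2+u(\nu+c'w+\tfrac12w^2).$$

Suppose that $\lambda=0$. At $p'$ we have $\alpha_1=d+\nu u'$ and $\beta_1=2u'(s-\nu u')$, where $u'=u/w^2$. As $\beta_1$ cannot have three roots, $p'$ is a cusp, and its double root is $u'=s/\nu$. There $\alpha_1/\beta_1'=1/(4s)$. By Lemma~\ref{ratio} this equals $2/r'$, so $rr'=16$.

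Suppose instead that $\lambda=1$. Then $p'$ is $J_0$, and $r\ge5$. The curve $F/u$ has cofactor $K^*=4(1+dw)+4u(c+w)$. Complete the square:
$$F/u=G^2+u^2H,\qquad G=w^2+uG_1(w)+u^2G_2,\qquad H=H_0(w)+uH_1(w)+u^2H_2.$$
Here $G_2,H_2$ are constants and $\deg G_1,\deg H_1\le2$. As $r\ge2$ we have $\deg H_0\le2$, and we choose $G_2$ so that $H_0=h_0+h_1w$. The invariance of $F/u$ shows that $vG-\frac12K^*G=u^2Z(w)$, where
$$-2GZ=vH+\big(4sw-2u(c+w)\big)H.$$
Setting $u=0$ shows that $Z$ is constant and that $h_1+4sh_0=0$. The coefficient of $uw^3$ gives $\deg H_1\le1$, and then that of $u^2w^2$ shows that $H_1$ is constant. Near $p$ the residual curve is therefore $(x^2G)^2+u^2(h_1x^3+O(x^4))=0$. Since $r>3$, we get $h_1=0$, and so $h_0=0$. The leading form of $F/u$ at $p'$ is then a square, so $p'$ is not $J_0$.

Conversely, let $rr'=16$. An Enriques surface has Picard number $10$, which excludes $\{1,16\}$. On the $K3$ cover, the two half-fibers lift to cycles $E_j$, $j\in\mathbb Z/2r$, and $E'_j$, $j\in\mathbb Z/2r'$. The involution rotates each cycle by half a turn, and we may assume that $E_0\cdot E_0'=E_r\cdot E'_{r'}=1$. The divisor
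$$\Lambda=4\sum_{-r<j\le r}(r-2|j|)E_j+r\sum_{-r'<j\le r'}(r'-2|j|)E'_j$$
is anti-invariant. We have $\Lambda\cdot E_0=-\Lambda\cdot E_r=rr'-16=0$, and $\Lambda$ is orthogonal to all the other $E_j$ and $E'_j$. By the Hodge index theorem, $\Lambda$ is the divisor of a rational function $\varphi$.

The anti-invariant form $d\log\varphi$ gives a nonzero section of $\Omega^1_Y\otimes\omega_Y$ away from the elliptic points. It is a K\"ahler differential at the rational double points, since $\varphi$ is a unit there. It corresponds to a section of $T_Y(2)$, which descends to a field $v$ tangent to $B$, because $H^0(T_\Pee(-3))=0$. K\"ahler differentials correspond to combinations of the Hamiltonian fields of $z^2-f$. So $\theta$ is regular at the rational double points, and $v\in\V$.

Finally, \eqref{ex44} realizes $\{4,4\}$, and $y(y-x_1^2)\big((y-x_1^2)(y-x_0^2)^2+y^3\big)$ realizes $\{2,8\}$.
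\end{proof}

\begin{remark}\label{correction}
The idea of using anti-invariant classes on the $K3$ cover is that of \cite[Theorem 4.16]{FG1}, where these classes are asserted to be always independent. However, a half-fiber lifts to a connected cycle, so one intersection number in each anti-invariant cycle changes sign. The divisor $\Lambda$ is the relation which results when $rr'=16$.
\end{remark}

\subsection{Rational surfaces}\label{rat}
Now let $p'$ be $J_{r'}$ with $\hY$ rational. Translate $u$ and rescale so that $p'$ is the origin, with tangent line $u=w$. Put $t=u/w$, $\zeta=(t-1)/u$ and $\Phi=F/(w^5t(t-1))$. The exceptional curves of the weighted blowups of $p$ and $p'$ become $t=0$ and $t=1$. We have $\Phi=\sum_{j=0}^3\Phi_j(\zeta)t^j$, where $\Phi_3$ is a nonzero constant and
$$\Phi_0\in\langle\zeta^{-2},\dots,\zeta\rangle,\qquad\Phi_1\in\langle\zeta^{-2},\dots,\zeta^2\rangle,\qquad\Phi_2\in\langle\zeta^{-1},1,\zeta\rangle.$$
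Moreover, $\Phi_0+\Phi_1$ has no term in $\zeta^{-2}$.

The conic $u=0$ is not invariant. If it were, then $p'$ could not be a cusp, by Proposition~\ref{Jform} at $p'$, so $r\ge5$. Lemma~\ref{conics} would then make the conic a branch of $B$ at $p'$ with the wrong tangent. So we can normalize $\Phi_0=(\zeta-1)^2(\zeta-\sigma)/\zeta^2$, with $\sigma\ne0,1$. Imposing Lemma~\ref{order} at $p'$ and substituting, we find that, up to a constant,
$$v/w=(P+tQ)\partial_\zeta+(M+tN)\,t\partial_t,$$
where
\begin{align*}
P&=-(\zeta-1)(\zeta-\sigma),&Q&=-\nu\zeta^2+\gamma_2\zeta+\sigma/2,\\
M&=\zeta-\gamma+\sigma/(2\zeta),&N&=-\nu\zeta+\gamma-\sigma/(2\zeta).
\end{align*}
Lemma~\ref{ratio} gives $\gamma=1+\sigma/2-s(\sigma-1)$, and $M$ does not vanish at $1$ or $\sigma$. The Euler coefficient at $p'$ is $1-\nu$. Since $P+Q$ cannot have three roots, $\nu=1$ exactly when $p'$ is a cusp.

The cofactor of $\Phi$ is $K=K_0+3tN$, with $K_0=-\zeta-1+2\sigma/\zeta$. Invariance means that
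\begin{equation}\label{Phi}
P\Phi_j'+(jM-K_0)\Phi_j=(4-j)N\Phi_{j-1}-Q\Phi_{j-1}',\qquad j=1,2,3.
\end{equation}
We write $K_1=K_0-3M=-4\zeta+3\gamma-1+\sigma/(2\zeta)$, and we use the partial fraction expansion
\begin{equation}\label{pf}
\frac{K_0(K_0-P')}{MP}=-\frac8\zeta+\frac r{\zeta-1}+\frac\ell{\zeta M},\qquad\ell=(9-r)\zeta+2-2\sigma-8\gamma+\frac{r\sigma}2.
\end{equation}

\begin{proposition}
If $p'$ is a cusp, then $\delta(Y)=0$.
\end{proposition}
\begin{proof}
Here $N=-M$. Write $P_1=P+Q=-2(\zeta-d)(\zeta-\xi/2)$, where $d=\sigma/(2\xi)$ is the double root of $\Phi(1,\zeta)$. Comparing cofactors on $t=1$ gives $3\gamma=1+\xi$. Lemma~\ref{ratio} at the two cusps then gives
\begin{equation}\label{two}
3(4-r)\sigma=2(2r+6-r\xi),\qquad3(4-r')\sigma=2\xi\big((2r'+6)\xi-r'\big).
\end{equation}
The analogue of \eqref{pf} is
$$\frac{K_1(K_1-P_1')}{MP_1}=-\frac1\zeta-\frac{r'}{\zeta-d}+\frac{\ell_1}{\zeta M},\qquad\ell_1=(1+r')\zeta+2-7\gamma-r'\xi.$$

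Apply Lemma~\ref{residue} to the curve $P+tQ=0$ at the zeros of $M$. There $\Theta$ has the same polar part as $(\ell_1-\ell)\,d\zeta/\zeta M$. If such a zero lies at $t=\infty$, there is no pole, because $K_1/M=(1-t)(t\Phi_t-3\Phi)/\Phi$ on the curve. Hence, if $\rho_1$ is the denominator of $K_0/M$,
$$\rho_1'/\rho_1=(\ell_1-\ell)/\zeta M,\qquad\deg\rho_1=r+r'-8.$$
Since $K_0\equiv-5\zeta+4\gamma-1$ modulo $M$, the sum $r+r'$ is $9$ or $10$.

Suppose that $r+r'=9$. Then $(1+4\xi)/15$ is a root of $M$, so $225\sigma=2(1+4\xi)(4+\xi)$. The values $\xi=7/2$ and $\xi=2/7$ would give $\sigma=1$ and $d=\xi/2$. Excluding them, \eqref{two} becomes $(r-4)(\xi-11)=(r'-4)(\xi^{-1}-11)=75$. Eliminating $\xi$ gives $120(r-4)(r'-4)=-6450$, which is impossible.

Suppose that $r+r'=10$. Then $\ell_1-\ell=2\zeta-\gamma$, so $\xi=(r+4)/(r'+4)$. Now \eqref{two} reduces to $(r-5)((r-5)^2-61)=0$. Hence $r=r'=5$, $\sigma=-22/3$, $\gamma=2/3$ and $\gamma_2=0$. For these values, \eqref{Phi} with $j=1$ is an inconsistent system of six linear equations in the five coefficients of $\Phi_1$.
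\end{proof}

\begin{proposition}\label{11}
If $p'$ is $J_0$, then $\delta(Y)\ne0$ for exactly four surfaces. They are determined by \eqref{Phi} and the following values, where $\omega=\pm\sqrt{61}$.
$$\renewcommand{\arraystretch}{1.2}\begin{array}{c|ccc}
r&\sigma&\nu&\gamma_2\\ \hline
7&12/5&-69/10&-39/10\\
8&(29+4\omega)/27&-(2032+197\omega)/498&-5(2531+121\omega)/4482\\
9&-2/25&-43/47&-2036/1175
\end{array}$$
\end{proposition}
\begin{proof}
Let $\Gamma$ be the curve $M+tN=0$, and put
$$\rho=PN-QM,\qquad n=(K_1+M-P')N+MQ'.$$
On $\Gamma$ we have $K=K_1$ and $\Theta=K_1n\,d\zeta/M\rho$. Write $\zeta\rho=R\rho_1$, where $R=\gcd(\zeta\rho,\zeta K_1)$. Lemma~\ref{residue} describes the poles of $\Theta$ at the zeros of $\rho$. At a zero with $N=0$ there is no pole, because $K_1/\rho=\Phi_\zeta/N\Phi$ is regular. At the zeros of $M$ the polar part is that of \eqref{pf}, and at $\zeta=0$ there is a simple pole with residue $-2$. If $\nu\ne0$, then $\Theta\sim2\,d\zeta/\zeta$ at infinity and $\deg\zeta\rho=4$. Hence
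\begin{equation}\label{R}
\frac{K_1n}{M\rho}=\frac{\rho_1'}{\rho_1}-\frac2\zeta+\frac\ell{\zeta M},\qquad\deg R=9-r.
\end{equation}

This also holds if $\nu=0$. In that case the fiber $w=0$ is invariant. The field $v$ has only one further zero $o$ on it, which is simple, so $B$ meets the fiber doubly at $o$. Since $\theta$ is regular and $W$ vanishes on the fiber, $\theta(o)=0$, and so $B$ is smooth at $o$. Lemma~\ref{ratio} gives $3\gamma_2=5\gamma\ne0$. Then $\Theta\sim d\zeta/\zeta$ and $\deg\zeta\rho=3$, which again yields \eqref{R}.

Thus $r\in\{7,8,9\}$. The constant term of \eqref{R} at $\zeta=0$ is the relation
$$\tfrac\sigma2\,\tfrac{R'}R(0)=\gamma-1+(\tfrac r2-2)\sigma.$$
For $r=9$, $R=1$ and $\sigma=-2/25$. For $r=7$, $R=\zeta K_1$ and $\sigma=12/5$. For $r=8$, the root of $R$ is $(5-3\sigma)/8$, and $27\sigma^2-58\sigma-5=0$. Given $\sigma$, the identity \eqref{R} and the condition $R\mid\zeta\rho$ are linear in $(\nu,\gamma_2)$. Their unique solution is in the table.

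Since $js\notin\mathbb Z$ for $j\le3$, the equations \eqref{Phi} have at most one solution. Solving them successively, one finds a solution of the required shape in each case. For $r=7$ it is
\begin{gather*}
\Phi_1=\tfrac1{100}(729\zeta^2-2994\zeta+2865-840\zeta^{-1}+240\zeta^{-2}),\\
\Phi_2=-\tfrac{3087}{250}(5\zeta-5+2\zeta^{-1}),\qquad\Phi_3=\tfrac{9261}{500}.
\end{gather*}
For $r=9$, the coefficient of $\zeta^2$ in $\Phi_1$ is $-250/47$, and $\Phi_3=-2^{19}3^3/(5^247^3)$. For $r=8$ and $\omega>0$ these two numbers are $8.184\ldots$ and $18.924\ldots$, and the other solution is the Galois conjugate.

A multiple component of $B$ would make one of the conics $t=1-\zeta$, $t=1-\zeta/\sigma$ invariant. But $Q(1)Q(\sigma)\ne0$, so $B$ is reduced. By Lemma~\ref{ratio}, $p$ is $J_r$. Since $\nu\ne1$, the field is transverse to the exceptional curve over $p'$, so $p'$ is $J_0$. The other zeros of $v$ correspond to the zeros of $\rho$, which in each case are simple and are not zeros of $n$. By \eqref{R}, $K$ is an eigenvalue at those where $K\ne0$. By Remark~\ref{smooth}, $B$ has no other singular point, so $v\in\V$. The four surfaces are distinct, because $\sigma$ is an invariant of $B$.
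\end{proof}

Together with Propositions~\ref{dual}, \ref{three} and~\ref{count}, the results of Sections~\ref{sec3}--\ref{sec5} prove Theorem~\ref{main}.

\begin{remark}\label{rdp}
The proof of Proposition~\ref{dual}, applied to the full Jacobian ideal, shows that the cokernel of $\mathbb T^1_Y\to H^0(T^1_Y)$ is dual to the space of all $v\in H^0(T_\Pee(2))$ tangent to $B$. Take $f=y(Q^2-y^4)$ with $Q$ a general form of degree $4$. Then $Y$ has four $D_6$ points and no other singularities. The form $y\,dQ-2Q\,dy$ has degree $6$ and defines such a $v$. So versality can fail for rational double points alone. By the proof of Proposition~\ref{three}, this cokernel has dimension at most one whenever $k\le2$.
\end{remark}

\begin{thebibliography}{GKKP11}

\bibitem[Bru97]{Brunella}
M.~Brunella, \emph{Some remarks on indices of holomorphic vector fields}, Publ. Mat. \textbf{41} (1997), 527--544.

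\bibitem[Dim19]{Dimca}
A.~Dimca, \emph{Versality, bounds of global Tjurina numbers and logarithmic vector fields along hypersurfaces with isolated singularities}, arXiv:1904.00686.

\bibitem[FPR15]{FPR1}
M.~Franciosi, R.~Pardini, and S.~Rollenske, \emph{Log-canonical pairs and Gorenstein stable surfaces with $K_X^2=1$}, Compos. Math. \textbf{151} (2015), 1529--1542.

\bibitem[FPR17]{FPR2}
M.~Franciosi, R.~Pardini, and S.~Rollenske, \emph{Gorenstein stable surfaces with $K_X^2=1$ and $p_g>0$}, Math. Nachr. \textbf{290} (2017), 794--814.

\bibitem[FG24]{FG1}
R.~Friedman and P.~Griffiths, \emph{Deformations of I-surfaces with elliptic singularities}, arXiv:2402.17677.

\bibitem[GSV91]{GSV}
X.~G\'omez-Mont, J.~Seade, and A.~Verjovsky, \emph{The index of a holomorphic flow with an isolated singularity}, Math. Ann. \textbf{291} (1991), 737--751.

\bibitem[GKKP11]{GKKP}
D.~Greb, S.~Kebekus, S.~Kov\'acs, and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{114} (2011), 87--169.

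\end{thebibliography}

\end{document}
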